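\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Intersecting families in $PSL(2,q)$]{A counting proof of the characterization of maximum intersecting families in $PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>3$ be an odd prime power, and let $PSL(2,q)$ act on the projective line $PG(1,q)$. Long, Plaza, Sin and Xiang proved that every intersecting family of maximum size in this group is a coset of a point stabilizer, using deep estimates for hypergeometric functions over finite fields. We deduce their theorem from the usual eigenvalue bound by a second moment identity and a double count. The proof treats all odd $q>3$ at once, and needs no character table, character sum estimate or computer calculation. The same identity also gives a short proof that the derangement matrix of $PSL(2,q)$ has rank $q(q-1)$.
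\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s-Ko-Rado theorem \cite{EKR} says that, for $n>2k$, the largest families of pairwise intersecting $k$-subsets of an $n$-set are obtained by taking all $k$-subsets through one point. This paper concerns its analogue for permutation groups. If a finite group $G$ acts on a finite set $X$, we call $S\subseteq G$ an \emph{intersecting family} when every two members of $S$ agree at some point of $X$. The basic examples are the cosets of point stabilizers, $\{g\in G: x^g=y\}$. One asks two questions about them.

\begin{enumerate}[I]
\item (Upper Bound) Are they intersecting families of maximum size?
\item (Characterization) Are they the only ones?
\end{enumerate}

For the symmetric group both answers are positive, the first by Deza and Frankl \cite{DF} and the second by Cameron and Ku \cite{CK} and Larose and Malvenuto \cite{LM}. Question I is now known to have a positive answer for every $2$-transitive group \cite{MST}, and Question II for every $3$-transitive group \cite{Pantangi}.

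Meagher and Spiga \cite{MSp} settled both questions for $PGL(2,q)$ acting on the projective line $PG(1,q)$. For odd $q$ the subgroup $PSL(2,q)$ is only $2$-transitive. They showed that its largest intersecting families have size $q(q-1)/2$, and left the characterization as a conjecture. It was proved by Long, Plaza, Sin and Xiang \cite{LPSX}, and our purpose is to give a much shorter proof.

\begin{theorem}[\cite{LPSX}]\label{main}
If $q>3$ is an odd prime power, then every intersecting family of maximum size in $PSL(2,q)$, acting on $PG(1,q)$, is a coset of a point stabilizer.
\end{theorem}

The hypothesis $q>3$ is needed, as the family $\{(1),(123),(234)\}$ in $A_4\cong PSL(2,3)$ shows \cite{KW}. The proof in \cite{LPSX}, which is the only earlier one we know of, follows the module method of Ahmadi and Meagher \cite{AM}. That method reduces the problem to finding the rank of the following matrix.

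\begin{definition}
A \emph{derangement} is a group element without fixed points. The \emph{derangement matrix} $M$ has a row for each derangement $g$ and a column for each ordered pair $(x,y)$ of distinct points. The corresponding entry is $1$ if $x^g=y$, and $0$ otherwise.
\end{definition}

\begin{theorem}[\cite{LPSX}]\label{rank}
If $q>3$ is an odd prime power, then the derangement matrix of $PSL(2,q)$ on $PG(1,q)$ has rank $q(q-1)$ over $\C$.
\end{theorem}

Most of \cite{LPSX} is devoted to Theorem \ref{rank}. The eigenvalues of $M^\top M$ are expressed through Legendre and Soto-Andrade sums. The relevant ones are then shown to be nonzero by means of orthogonality relations, Galois conjugation and a deep bound for ${}_4\F_3$ hypergeometric sums, with a computer check for $q<11$.

Our proof of Theorem \ref{main} does not use $M$. Given a maximum intersecting family $S$, we study the numbers
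\[
A_{x,y}=\frac{2}{q-1}\,|\{s\in S: x^s=y\}|
\]
in three steps.
\begin{enumerate}
\item Summing over cosets of unipotent subgroups shows that they are integers.
\item A sum of squares over $PGL(2,q)\setminus PSL(2,q)$ turns out to be zero. This forces each nonzero $A_{x,y}$ to be $1$, $(q+1)/2$ or $q$.
\item If the value $q$ occurs, then $S$ is a coset of a point stabilizer. If not, the value $(q+1)/2$ occurs exactly $4q/(q+1)$ times, and so $q=3$.
\end{enumerate}

Several ingredients come from earlier work. The starting point, Proposition \ref{bound}, is the known eigenvalue bound with its case of equality \cite{MSp,AM}, which Meagher and Sin \cite{MSi} extended to all $2$-transitive groups. We include a proof that avoids the character table. Filmus and Lindzey \cite{FL} showed, for $S_n$ and other domains, that a rank computation can be bypassed by writing the case of equality in terms of counts like $A_{x,y}$. For $S_n$ they go on to compare two permutations differing by a transposition, which is not possible here. Moments of the functions $g\mapsto\sum_x A_{x,x^g}$ were used by Ellis, Filmus and Friedgut \cite{EFF} for $S_n$ and by Plaza \cite{Plaza} for $PGL(2,q)$. Step (1) is a type of argument familiar from the study of Cameron-Liebler sets (cf. \cite{DMP}), and the idea of exploiting the larger group $PGL(2,q)$ appears in a different form in \cite{LPSX}.

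Section 2 contains the facts we need about the two groups, together with the eigenvalue bound. In Section 3 we derive the second moment identity, and in Section 4 we prove Theorem \ref{main}. Section 5, which is not needed for Theorem \ref{main}, uses the same identity to prove Theorem \ref{rank}. Section 6 contains some final remarks.

\section{Background}

Throughout, $q$ is an odd prime power, $G=PSL(2,q)$, $H=PGL(2,q)$ and $X=PG(1,q)=\F_q\cup\{\infty\}$. Groups act on $X$ from the right. We write $\fix(h)$ for the number of fixed points of $h$, and $\one_S$ for the indicator function of a set $S$. From representation theory we use only Schur's lemma, Frobenius reciprocity and the formula for the projection onto an isotypic component; see \cite[Chapters 2, 6 and 7]{Serre}.

\subsection{The groups $G$ and $H$}

The group $H$ is sharply $3$-transitive on $X$, so a non-identity element has at most two fixed points. Its subgroup $G$ has index $2$ and is $2$-transitive. Denoting stabilizers by subscripts, we have for $x\ne y$
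\[
|G|=\frac{q(q^2-1)}2,\qquad |G_x|=\frac{q(q-1)}2,\qquad |G_x\cap G_y|=\frac{q-1}2,\qquad |H_x\cap H_y|=q-1 .
\]
In particular, every pair $\{x,y\}$ is the fixed point set of some element of $H\setminus G$.

Let $U_x$ consist of the identity and the elements of $H$ whose only fixed point is $x$. Then $U_\infty$ is the group of translations $z\mapsto z+a$, and the $U_x$ are its conjugates in $G$. Thus $U_x$ is an abelian subgroup of $G$ of order $q$, acting regularly on $X\setminus\{x\}$. Since elementary matrices generate $SL(2,q)$, the subgroups $U_0$ and $U_\infty$ generate $G$.

\subsection{The eigenvalue bound}

As $G$ is $2$-transitive, $\psi(g)=\fix(g)-1$ is an irreducible character of $G$ of degree $q$. The proof of the following known result is a version of Hoffman's argument.

\begin{proposition}\label{bound}
Let $S$ be an intersecting family of maximum size in $G$. Then $|S|=q(q-1)/2$ and
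\begin{equation}\label{projection}
\one_S(g)=\frac1{|G|}\sum_{s\in S}\bigl(1+q\,\psi(gs^{-1})\bigr)\qquad\text{for all } g\in G.
\end{equation}
\end{proposition}

\begin{proof}
The class function $\kappa=\sum_{x\in X}(\one_{G_x}+\one_{U_x})$ equals $2q+2$ at the identity, and $2$ at every other element of $G$ that has a fixed point. Hence the symmetric matrix $K=(\kappa(gh^{-1}))_{g,h\in G}$ satisfies $\one_S^\top K\one_S=2|S|^2+2q|S|$.

Let $V$ be an irreducible $G$-module with character $\chi$, and write $V^L$ for the space of vectors fixed by a subgroup $L$. By Schur's lemma, $K$ acts on the $\chi$-isotypic component of $\C^G$ as the scalar
\[
\theta_\chi=\frac1{\chi(1)}\sum_{g\in G}\kappa(g)\chi(g)
=\frac{|G|\dim V^{G_\infty}+q(q+1)\dim V^{U_\infty}}{\dim V}.
\]
Put $\theta=(q+1)^2/2$. The trivial character gives the eigenvalue $q\theta$. For $\chi=\psi$ both fixed spaces have dimension $1$, because $G_\infty$ and $U_\infty$ each have two orbits on $X$; so $\theta_\psi=\theta$. For any other $\chi$ we have $V^{G_\infty}=0$ by Frobenius reciprocity. Moreover $V^{U_0}$ and $V^{U_\infty}$ have the same dimension and intersect in $V^G=0$, so this dimension is at most $\frac12\dim V$. Thus $\theta_\chi\le q(q+1)/2<\theta$.

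The projection of $\one_S$ onto the constants has squared norm $|S|^2/|G|$. Therefore
\[
2|S|^2+2q|S|\le \theta|S|+(q-1)\theta\,\frac{|S|^2}{|G|}=\frac{(q+1)^2}{2}|S|+\frac{q+1}{q}|S|^2,
\]
which is equivalent to $|S|\le q(q-1)/2$. Point stabilizers attain this bound, so equality holds for $S$. It follows that $\one_S$ equals its projection onto the sum of the trivial and the $\psi$-isotypic components, and this is Equation \eqref{projection}.
\end{proof}

\section{A second moment identity}

For a complex matrix $B$ with rows and columns indexed by $X$, put $\|B\|^2=\sum_{x,y}|B_{x,y}|^2$ and
\[
F_B(h)=\sum_{x\in X}B_{x,x^h}\qquad (h\in H).
\]
Let $W$ be the space of those matrices whose diagonal entries, row sums and column sums are all zero.

\begin{lemma}\label{moments}
For every $B\in W$,
\[
\sum_{g\in G}|F_B(g)|^2=\frac{q^2-1}{2}\,\|B\|^2
\qquad\text{and}\qquad
\sum_{h\in H}\fix(h)\,|F_B(h)|^2=(q+1)(q-2)\,\|B\|^2 .
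\]
\end{lemma}

\begin{proof}
Let $L$ be any $2$-transitive group on $n$ points, and let $C$ be an $n\times n$ matrix whose entries add up to zero. Denote its vectors of row and column sums by $r$ and $c$. Expanding the square and then applying inclusion-exclusion gives
\begin{align}
\sum_{g\in L}\Bigl|\sum_x C_{x,x^g}\Bigr|^2
&=\frac{|L|}{n}\|C\|^2+\frac{|L|}{n(n-1)}\sum_{x\ne x',\ y\ne y'}C_{x,y}\overline{C_{x',y'}}\notag\\
&=\frac{|L|}{n(n-1)}\bigl(n\|C\|^2-\|r\|^2-\|c\|^2\bigr).\label{twotrans}
\end{align}
The first formula is the case $L=G$, $C=B$.

For the second, fix $x\in X$. Let $L=H_x$, which is sharply $2$-transitive on $X\setminus\{x\}$, and let $C$ be obtained from $B$ by deleting row $x$ and column $x$. The row sums of $C$ are the numbers $-B_{y,x}$, its column sums are the numbers $-B_{x,y}$, and its entries add up to zero. Set $b_x=\sum_y(|B_{x,y}|^2+|B_{y,x}|^2)$. Since $B_{x,x}=0$, Equation \eqref{twotrans} becomes
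\[
\sum_{h\in H_x}|F_B(h)|^2=q(\|B\|^2-b_x)-b_x .
\]
Now sum over the $q+1$ points $x$, using $\sum_x b_x=2\|B\|^2$.
\end{proof}

\begin{corollary}\label{keycor}
If $B\in W$ and $F_B$ vanishes on the derangements of $G$, then
\begin{equation}\label{key}
\sum_{h\in H\setminus G}\fix(h)\,|F_B(h)|^2=\sum_{x\in X}\sum_{u\in U_x}|F_B(u)|^2-\frac{2}{q-1}\sum_{g\in G}|F_B(g)|^2 .
\end{equation}
\end{corollary}

\begin{proof}
Let $T=\sum_{g\in G}|F_B(g)|^2$. As $F_B(1)=0$, every $g\in G$ with $F_B(g)\neq0$ has one or two fixed points. Hence
\[
\sum_{g\in G}\fix(g)\,|F_B(g)|^2=2T-\sum_{x\in X}\sum_{u\in U_x}|F_B(u)|^2 .
\]
By Lemma \ref{moments}, the corresponding sum over all of $H$ is $\bigl(2-\frac2{q-1}\bigr)T$. Subtracting gives the result.
\end{proof}

\section{The matrix $A$}

In this section $S$ is an intersecting family of maximum size in $G$, and $A$ is the matrix with entries
\[
A_{x,y}=\frac{2}{q-1}\,|\{s\in S: x^s=y\}|\qquad (x,y\in X).
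\]
Each row and each column of $A$ has sum $q$, and $A_{x,y}=q$ holds exactly when $S=\{g\in G:x^g=y\}$. Since $\sum_{s\in S}\fix(gs^{-1})=\frac{q-1}2F_A(g)$, Equation \eqref{projection} can be rewritten as
\begin{equation}\label{linear}
F_A(g)=q-1+(q+1)\one_S(g)\qquad\text{for all } g\in G .
\end{equation}

\begin{lemma}\label{integral}
If $g\in G$ and $x^g=y$, then $A_{x,y}=|S\cap U_xg|$. In particular, the entries of $A$ are integers.
\end{lemma}

\begin{proof}
All $q$ elements of $U_xg$ send $x$ to $y$. For $x'\ne x$ and $y'\ne y$, exactly one of them sends $x'$ to $y'$. The entries of $A$ outside row $x$ and column $y$ add up to $q(q+1)-2q+A_{x,y}$. Summing \eqref{linear} over $U_xg$ therefore gives
\[
(q+1)A_{x,y}+q(q-1)=q(q-1)+(q+1)|S\cap U_xg| .\qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{half}
Let $s\in S$, and put $d_x=(A_{x,x^s}-1)/(q-1)$ for $x\in X$. Then $\sum_x d_x=1$, and every $d_x$ lies in $\{0,\frac12,1\}$.
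\end{lemma}

\begin{proof}
Replacing $S$ by $Ss^{-1}$, we may assume that $s=1$. Then $S$ contains no derangement. Equation \eqref{linear} at $g=1$ reads $\sum_xA_{x,x}=2q$, so $\sum_x d_x=1$. By Lemma \ref{integral}, exactly $(q-1)d_x$ of the $q-1$ non-identity elements of $U_x$ lie in $S$.

With $\delta_{x,y}$ denoting the Kronecker delta, define
\[
B_{x,y}=\frac{A_{x,y}-1+d_x+d_y}{q+1}-d_x\delta_{x,y}
\qquad\text{and}\qquad
D(h)=\sum_{x:\,x^h=x}d_x .
\]
The diagonal of $B$ is zero because $A_{x,x}-1=(q-1)d_x$. Its row and column sums are zero because those of $A$ equal $q$ and $\sum_xd_x=1$. Thus $B\in W$, and
\begin{equation}\label{FB}
F_B(h)=\frac{F_A(h)-(q-1)}{q+1}-D(h)\qquad\text{for all }h\in H .
\end{equation}
By \eqref{linear} we have $F_B=\one_S-D$ on $G$. This function vanishes on derangements, so Corollary \ref{keycor} applies.

We evaluate the right hand side of \eqref{key} in terms of $\tau=\sum_xd_x^2$. On $U_x\setminus\{1\}$ the function $F_B$ takes the value $1-d_x$ with frequency $d_x$, and the value $-d_x$ with frequency $1-d_x$. Hence
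\[
\sum_{x\in X}\sum_{u\in U_x}F_B(u)^2=(q-1)\sum_{x\in X}d_x(1-d_x)=(q-1)(1-\tau).
\]
Next, $|S\cap G_x|=\frac{q-1}2\bigl(1+(q-1)d_x\bigr)$ and $|G_x\cap G_y|=\frac{q-1}2\bigl(1+(q-1)\delta_{x,y}\bigr)$. It follows that the two sums
\[
\sum_{g\in S}D(g)=\sum_x d_x|S\cap G_x|
\qquad\text{and}\qquad
\sum_{g\in G}D(g)^2=\sum_{x,y}d_xd_y|G_x\cap G_y|
\]
are both equal to $\frac{q-1}2\bigl(1+(q-1)\tau\bigr)$. Expanding $(\one_S-D)^2$, we get
\[
\sum_{g\in G}F_B(g)^2=|S|-\frac{q-1}2\bigl(1+(q-1)\tau\bigr)=\frac{(q-1)^2}{2}(1-\tau).
\]
So the right hand side of \eqref{key} is zero. Consequently $F_B(h)=0$ for every $h\in H\setminus G$ that has a fixed point.

The $q+1$ non-negative integers $(q-1)d_x$ add up to $q-1$, so $d_y=0$ for some $y$. Given $x\ne y$, choose $h\in H\setminus G$ with fixed point set $\{x,y\}$. Then $F_B(h)=0$ and $D(h)=d_x$, and \eqref{FB} gives
\[
(q+1)d_x=F_A(h)-(q-1),
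\]
which is an integer by Lemma \ref{integral}. As $(q-1)d_x$ is also an integer, so is $2d_x$. Since $0\le d_x\le 1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $S$ is not a coset of a point stabilizer, so that no entry of $A$ equals $q$. Then $d_x=1$ never occurs in Lemma \ref{half}. Hence for each $s\in S$ there are exactly two points $x$ with $d_x=\frac12$, that is, with $A_{x,x^s}=(q+1)/2$. Let $N$ be the number of entries of $A$ equal to $(q+1)/2$. Counting these pairs $(s,x)$ in two ways gives
\[
2\cdot\frac{q(q-1)}2=N\cdot\frac{q-1}2\cdot\frac{q+1}2 .
\]
Thus $N(q+1)=4q$. So $q+1$ divides $4$, contrary to $q>3$.
\end{proof}

\section{The restriction of $M$ to $W$}

We now prove Theorem \ref{rank}, independently of Proposition \ref{bound} and Section 4. Assume that $q>3$, and extend multiplicative characters of $\F_q$ by zero at $0$. On $\F_q^*$ the map $z\mapsto z+z^{-1}$ takes the values $\pm2$ once and its other values twice. So the set
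\[
E=\F_q\setminus\{z+z^{-1}:z\in\F_q^*\}
\]
has $(q-1)/2$ elements. For $t\in E$, the map $g_t:z\mapsto t-z^{-1}$ is a derangement in $G$.

Only one family of character sums is needed. We treat it by the classical device of reduction modulo the characteristic, as in the computation of the Hasse invariant of an elliptic curve.

\begin{lemma}\label{charsum}
For every nontrivial multiplicative character $\gamma$ of $\F_q$ there is $t\in E$ such that $\sum_{z\in\F_q^*}\gamma(t-z-z^{-1})\ne0$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\F_q^*$, and let $\zeta\in\C$ be a primitive $(q-1)$-th root of unity. Replacing $\gamma$ by $\overline\gamma$ if necessary, we may assume that $\gamma(\omega)=\zeta^j$ with $1\le j\le(q-1)/2$. The ring homomorphism $\Z[\zeta]\to\F_q$ with $\zeta\mapsto\omega$ sends $\gamma(a)$ to $a^j$. Since $\sum_{z\in\F_q^*}z^k=0$ for $0<|k|<q-1$, it sends our sum to $-P(t)$, where
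\[
P(Y)=Y^j+j(j-1)Y^{j-2}+\cdots\in\F_q[Y]
\]
is the coefficient of $z^0$ in the Laurent polynomial $(Y-z-z^{-1})^j$.

Suppose that $P$ vanishes on $E$. Then $j=(q-1)/2\ge2$ and $P(Y)=\prod_{t\in E}(Y-t)$. Comparing coefficients, we find that $\sum_{t\in E}t^2=-2j(j-1)=-3/2$ in $\F_q$. On the other hand, $\sum_{a\in\F_q}a^2=0$ because $q>3$, and so
\[
\sum_{t\in E}t^2=-\sum_{a\in\F_q\setminus E}a^2=-\frac12\Bigl(8+\sum_{z\in\F_q^*}(z+z^{-1})^2\Bigr)=-3 .
\]
Hence $q=3^e$ for some $e$, and $j=1+3+\dots+3^{e-1}$. But then
\[
(Y-z-z^{-1})^j=\prod_{i=0}^{e-1}\bigl(Y^{3^i}-z^{3^i}-z^{-3^i}\bigr).
\]
No non-empty signed sum of distinct powers of $3$ is zero, so $P(Y)=Y^j$. This contradicts the fact that $P$ has $j\ge2$ distinct roots.
\end{proof}

\begin{proposition}\label{injective}
If $B\in W$ and $F_B$ vanishes on the derangements of $G$, then $B=0$.
\end{proposition}

\begin{proof}
Let $Z$ be the space of all such matrices. The group $H$ acts on $W$ by $(kB)_{x,y}=B_{x^k,y^k}$, and $F_{kB}(g)=F_B(k^{-1}gk)$. Hence $Z$ is $H$-invariant.

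We claim that $Z^{U_\infty}=0$. The abelian group of dilations $z\mapsto cz$ normalizes $U_\infty$, so otherwise it has a common eigenvector $B\in Z^{U_\infty}$. By translation invariance, the row and column of $B$ indexed by $\infty$ are constant off the diagonal, and hence zero. For the same reason $B_{z,w}=f(w-z)$ for $z,w\in\F_q$, where $f$ is a function with $f(0)=0$. As $B$ is an eigenvector of the dilations, we may scale it so that $f$ is a multiplicative character $\gamma$. This character is nontrivial because the row sums of $B$ vanish. But now
\[
0=F_B(g_t)=\sum_{z\in\F_q^*}\gamma(t-z-z^{-1})\qquad\text{for all }t\in E,
\]
contrary to Lemma \ref{charsum}. This proves the claim, and by conjugacy $Z^{U_x}=0$ for all $x$.

Let $B\in Z$. The matrix $\sum_{k\in U_x}kB$ lies in $Z^{U_x}$, so it is zero. Since $U_x$ is abelian, we get $qF_B(u)=\sum_{k\in U_x}F_{kB}(u)=0$ for all $u\in U_x$. By Lemma \ref{moments}, the right hand side of \eqref{key} then equals $-(q+1)\|B\|^2$. The left hand side is non-negative, so $B=0$.
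\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Identify the domain of $M$ with the space of matrices with zero diagonal, so that $MB$ is the restriction of $F_B$ to the derangements of $G$. The orthogonal complement $W^\perp$ of $W$ in this space consists of the matrices with off-diagonal entries of the form $r_x+c_y$. It has dimension $2q+1$, so $\dim W=q^2-q-1$.

The image of $W^\perp$ under $M$ is the line of constant vectors. By $2$-transitivity all columns of $M$ have the same sum, so every vector in the image of $W$ has coordinate sum zero. Finally, $M$ is injective on $W$ by Proposition \ref{injective}. Therefore the rank of $M$ is $1+\dim W=q(q-1)$.
\end{proof}

\section{Conclusions}

Both theorems of \cite{LPSX} have been derived from Equation \eqref{key}, which compares second moments over $PSL(2,q)$ and over the point stabilizers of $PGL(2,q)$. In the proof of Theorem \ref{main}, the hypothesis $q>3$ enters only in the last line. For $q=3$ the same count gives $N=3$, and the matrix $A$ of the family $\{(1),(123),(234)\}$ does have exactly three entries equal to $2$, in positions $(1,1)$, $(4,4)$ and $(2,3)$.

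It is also conjectured in \cite{LPSX} that an intersecting family in $PSL(2,q)$ of nearly maximum size is contained in a coset of a point stabilizer. Our argument uses exact equality in Proposition \ref{bound} to obtain integrality, and does not address that conjecture. It would be interesting to know whether Lemma \ref{half} has an approximate version.

\end{document}
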